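\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{ndef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\pc{\mathtt{P_c}}
\def\sinr{\mathtt{SINR}}
\def\dd{\,{\rm d}}
\def\e{{\bf e}}

\title{Coverage in Mat\'ern Cluster HetNets Increases with the Cluster Size up to the Sharp Path-Loss Exponent Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Saha, Dhillon, Miyoshi and Andrews derived the coverage probability of a heterogeneous cellular network (HetNet) with clustered base stations (BSs) under max-power association. They observed numerically that spreading out the clusters helps users who are independent of the BSs and hurts users who belong to the clusters. In this paper, we extend their formulas to arbitrary distributions of the number of BSs per cluster and of the interferer fading, and we study both trends rigorously. For path-loss exponents $2<\alpha\le4$, the coverage probability of an independent user is strictly increasing in the radius of every Mat\'ern cluster tier, for all densities, powers, common thresholds and noise levels. The range is optimal: there is a counterexample for every $\alpha>4$. For Thomas clusters, we determine the leading term of the convergence to the Poisson limit. It shows that the second trend does not hold in general, since clustered users can approach this limit from below.
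\end{abstract}
\begin{IEEEkeywords}
Heterogeneous cellular network, coverage probability, Mat\'ern cluster process, Thomas cluster process, stochastic order.
\end{IEEEkeywords}

\section{Introduction}
Small cells are often installed in groups, and the Poisson cluster process (PCP) is a standard model for their locations. Unlike the Poisson point process (PPP), it has a length scale of its own, the cluster size. Enlarging the clusters brings the serving BS closer to an arbitrary location, but it brings the interferers closer too. The known exact expressions for the distribution of the signal-to-interference-and-noise ratio ($\sinr$) do not reveal which effect wins. We show that, for Mat\'ern clusters, the answer changes at path-loss exponent four.

\subsection{Background and related works}
Coverage under max-power association was obtained in \cite{jo} for PPP tiers. Miyoshi \cite{miyoshi} treated one PCP tier by conditioning on the parent process. The closest work to ours is \cite{saha}, whose Theorems 1 and 2 cover $K$ tiers, with users that are independent of the BSs ({\sc Type}~1) or share their cluster centers ({\sc Type}~2). The moments of the meta distribution for the same model were derived in \cite{meta}. These works assume Rayleigh fading and Poisson numbers of BSs per cluster.

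On the basis of numerical evaluation, \cite[Sec.~IV-A]{saha} reports that coverage increases with the cluster size for {\sc Type}~1 and decreases for {\sc Type}~2, so that the PPP value is approached from opposite sides. Similar observations appear in \cite{meta}. Convergence of the model to its PPP counterpart was shown in \cite{3gpp}. We know of no proof of either monotonicity statement.

Rigorous comparisons for cluster processes are available for void probabilities and moment measures \cite{by}, contact distances \cite{ls,contact}, and total interference \cite{lt}. They do not order the $\sinr$, in which the serving distance and the interference are dependent and act in opposite directions. Indeed, in ad hoc networks clustering can either help or hurt \cite{gh}.

\subsection{Contributions}
{\em Exact coverage probability.} Theorem~\ref{th:exact} extends \cite[Theorems 1 and 2]{saha} to arbitrary cluster counts and interferer fading. This step uses the sum-product method of \cite{miyoshi,saha,3gpp}. We then decompose the result into contributions of level sets, which do not depend on the count distribution.

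{\em Sharp monotonicity in the cluster size.} Our main result is that {\sc Type}~1 coverage is strictly increasing in every Mat\'ern cluster radius if $\alpha\le4$ (Theorem~\ref{th:mono}), and that this fails for every $\alpha>4$ (Theorem~\ref{th:sharp}). The critical exponent comes from an exact identity: the mean of $\|{\bf x}\|^{-4}$ over a disc of radius $R$, centered at distance $z>R$, is $(z^2-R^2)^{-2}$.

{\em System-level insights.} For $\alpha\le 4$, we deduce the worst-case coverage over all radii and the monotonicity of coverage under densification. For Thomas clusters, Theorem~\ref{th:thomas} gives the rate of convergence to the PPP value for both user types, and the side from which it is approached. We do not prove {\sc Type}~1 monotonicity for Thomas clusters.

\section{System Model}
\subsection{PCP Preliminaries}
\begin{ndef}
A PCP consists of independent clusters centered at the points of a PPP of intensity $\lambda$ in $\mathbb{R}^2$. A cluster has a random number $M$ of points, with $0<\E M<\infty$. Their displacements from the center are independent copies of a vector $\xi$ with an isotropic density.
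\end{ndef}
We call the PCP {\em unimodal} if this density is nonincreasing in the radius. It is a Mat\'ern cluster process (MCP) of radius $R$ if $\xi$ is uniform on a disc of radius $R$, and a Thomas cluster process (TCP) if $\xi\sim{\cal N}(0,\sigma^2I)$. The count $M$ need not be Poisson. The choice $M\equiv1$ gives a PPP, which we may therefore regard as an MCP.

{\bf Notation.} We write $b({\bf x},r)$ for a disc, $\e$ for a fixed unit vector, and $\partial_1,\partial_2$ for derivatives in the first and second arguments.

\subsection{$K$-tier HetNet Model}
The BSs form $K$ independent PCPs with parameters $(\lambda_j,M_j,\xi_j)$ and transmit powers $P_j$. The path loss is $\|{\bf x}\|^{-\alpha}$ with $\alpha>2$. The typical user is at the origin. A {\sc Type}~1 user sees the stationary network. As in \cite{saha}, a {\sc Type}~2 user also sees one extra independent cluster of some tier $q$, centered at a random distance $z_0$.

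Scaling tier $j$ by $P_j^{-1/\alpha}$ about the origin and giving it unit power preserves all received powers. It multiplies $\lambda_j$ by $P_j^{2/\alpha}$ and the cluster size by $P_j^{-1/\alpha}$. {\em All parameters below refer to this normalized network.} Max-power association then selects the nearest BS ${\bf x}^*$, and
\[
\sinr=\frac{h_*\|{\bf x}^*\|^{-\alpha}}{{\tt N}_0+\sum_{{\bf x}\ne{\bf x}^*}h_{\bf x}\|{\bf x}\|^{-\alpha}} .
\]
Here ${\tt N}_0\ge0$, $h_*\sim\exp(1)$, and the $h_{\bf x}$ are copies of a variable $h\ge0$ with mean $\bar h\in(0,\infty)$. The gains are independent of each other and of the locations. Let ${\cal S}_i$ be the event that ${\bf x}^*$ belongs to tier $i$. For a threshold $\tau>0$ common to all tiers, $\pc^{(1)}$ and $\pc^{(2)}$ denote $\PP(\sinr>\tau)$ for the two user types.

\section{Coverage Probability Analysis}
\subsection{Coverage Probability}
Define
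\[
k(s)=1\quad(0\le s\le1),\qquad k(s)=1-\E e^{-\tau hs^{-\alpha}}\quad(s>1).
\]
Let $S\ge1$ be an independent random variable with $\PP(S\ge s)=k(s)$. It has an atom $p=\E e^{-\tau h}$ at $1$, and a positive density on $(1,\infty)$ that is asymptotic to $\alpha\tau\bar hs^{-\alpha-1}$. Put $\rho=\E S^2\in(1,\infty)$. Under Rayleigh fading this is the constant $\rho(\tau,\alpha)$ of \cite{saha}, and $1/\rho$ is the noiseless PPP coverage probability.

For each tier, with its index suppressed, let
\begin{gather*}
L(r,z)=\PP(\|z\e+\xi\|\le r),\qquad F(r,z)=\E L(Sr,z)=\E\, k(\|z\e+\xi\|/r),\\
\varphi(y)=1-\E(1-y)^{M},\quad 0\le y\le1 .
\end{gather*}
The function $\varphi$ is concave and strictly increasing, with $\varphi(0)=0$ and $\varphi'(0)=\E M$. Set
\begin{align*}
\Psi_j(r)&=\int_0^\infty\varphi_j(F_j(r,z))\,2\pi z\dd z,\\
A_j(r)&=\int_0^r\!\!\int_0^\infty\varphi_j'(F_j(t,z))\,\partial_1L_j(t,z)\,2\pi z\dd z\dd t,
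\end{align*}
and $D_j=\Psi_j-\rho A_j$. Finally, let $\Psi=\sum_j\lambda_j\Psi_j$, $A=\sum_j\lambda_jA_j$ and $D=\sum_j\lambda_jD_j$.

\begin{theorem}\label{th:exact}
For {\sc Type}~1,
\begin{equation}\label{eq:t1}
\PP(\sinr>\tau,{\cal S}_i)=\lambda_i\int_0^\infty e^{-\tau{\tt N}_0r^\alpha-\Psi(r)}\dd A_i(r).
\end{equation}
For {\sc Type}~2, with $B(r)=1-\E\varphi_q(F_q(r,z_0))$, the same probability equals
\begin{equation}\label{eq:t2}
\int_0^\infty e^{-\tau{\tt N}_0r^\alpha-\Psi(r)}\Big\{\lambda_iB(r)A_i'(r)+{\bf 1}_{\{i=q\}}\E\big[\varphi_q'(F_q(r,z_0))\,\partial_1L_q(r,z_0)\big]\Big\}\dd r .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Ties in distance have probability zero. Given the locations, a BS at distance $r$ is the serving BS and achieves $\sinr>\tau$ with probability
$e^{-\tau{\tt N}_0r^\alpha}\prod(1-k(\|{\bf x}\|/r))$, the product being over all other BSs. We sum this over the BSs and take expectations.

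A cluster centered at distance $z$ that does not contain the selected BS contributes the factor $\E(1-F)^M=1-\varphi(F)$, where $F=F(r,z)$. The cluster that contains it contributes
\[
\E[M(1-F)^{M-1}]\,\partial_1L(r,z)\dd r=\varphi'(F)\,\partial_1L(r,z)\dd r .
\]
The Slivnyak--Mecke formula and the probability generating functional of the parent PPPs \cite{chiu} give \eqref{eq:t1}. The two terms of \eqref{eq:t2} correspond to the selected BS lying outside or inside the extra cluster.
\end{IEEEproof}
For Poisson counts and Rayleigh fading, taking $\tau=\tau_i$ in the $i$th term recovers \cite[Theorems 1 and 2]{saha}.

\subsection{Decomposition into Level Sets}
In polar coordinates one has the symmetry $z\,\partial_1L(r,z)=r\,\partial_1L(z,r)$, also used in \cite{miyoshi}. It gives $\int_0^\infty F(r,z)2\pi z\dd z=\pi\rho r^2$, and
\begin{equation}\label{eq:basic}
A_j'(r)=2\pi r\,\E\varphi_j'\big(F_j(r,\|r\e+\xi_j\|)\big),\qquad
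\varphi_j(1)\le\frac{\Psi_j(r)}{\pi\rho r^2}\le\E M_j .
\end{equation}
Since $F(r,z)$ is strictly increasing in $r$ as long as it is below $1$, the function $\Psi$ is an increasing bijection of $[0,\infty)$. With
\[
U=\rho L-F,\qquad W(r,z)=\E\big[S^2\big(L(z,r)-L(z,Sr)\big)\big],
\]
the same symmetry gives
\begin{equation}\label{eq:W}
\int_0^z\partial_1U(r,y)\,2\pi y\dd y=2\pi r\,W(r,z),\qquad W(r,\infty)=0 .
\end{equation}
For $0<c<1$, define
\[
Z_c(r)=\inf\{z\ge0:F(r,z)\le c\},\qquad {\cal D}_c(r)=\int_0^r2\pi t\,W(t,Z_c(t))\dd t .
\]

\begin{lemma}\label{le:level}
Let tier $j$ be unimodal and put $\omega=-\varphi_j''\ge0$. Then $D_j(r)=\int_0^1\omega(c){\cal D}_c(r)\dd c$, and $D_j$ is nondecreasing. Moreover, $\Psi_j(r)$ does not decrease when $\xi_j$ is replaced by $l\xi_j$ with $l\ge1$.
\end{lemma}
\begin{IEEEproof}
A unimodal density is a mixture of uniform densities on centered discs, and the overlap of two discs does not grow as their centers move apart. Hence $L$ and $F$ are nonincreasing in their second argument, and $W\ge0$. Now
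\[
D_j'(r)=-\int_0^\infty\varphi'(F)\,\partial_1U\,2\pi z\dd z,\qquad \varphi'(y)=\varphi'(1)+\int_y^1\omega(c)\dd c .
\]
Since $\{z:F(r,z)\le c\}=[Z_c(r),\infty)$, the first two claims follow from \eqref{eq:W}.

For the last claim, write $\varphi(y)=\varphi'(1)y+\int_0^1\min(y,c)\,\omega(c)\dd c$, and note that
\[
\int_0^\infty\min(F,c)\,2\pi z\dd z=\min_{Z\ge0}\Big\{\pi cZ^2+\pi\rho r^2-\int_0^ZF\,2\pi z\dd z\Big\}.
\]
The last integral is the mean area of $b({\bf 0},Z)\cap b(-\xi,Sr)$, which does not increase when $\xi$ is dilated.
\end{IEEEproof}

\subsection{Special Case: MCP}
The following lemma is the main technical step.
\begin{lemma}\label{le:key}
Let $\xi$ be uniform on the unit disc and $2<\alpha\le4$. For every $c\in(0,1)$, the function ${\cal D}_c(r)/r^2$ is nondecreasing on $(0,\infty)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

\section{Results and Discussions}
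\subsection{Variation of Cluster Size}
\begin{theorem}[{\sc Type}~1]\label{th:mono}
Let $2<\alpha\le4$, $\tau>0$ and ${\tt N}_0\ge0$. Suppose that all tiers are unimodal and that tier $j$ is an MCP of radius $R$ with $\PP(M_j\ge2)>0$. Then $\pc^{(1)}$ is strictly increasing in $R$.
\end{theorem}
\begin{IEEEproof}
Let $d$ be the function $D_j$ for radius $1$. By scaling, $D_j(r)=R^2d(r/R)$. Lemmas~\ref{le:level} and \ref{le:key} show that $d(r)/r^2$ is nondecreasing.

This ratio is strictly increasing on $(0,1)$. Indeed, for radius $1$ the function $F(r,0)=\E\min(1,S^2r^2)$ is strictly increasing on $(0,1)$, and $W(t,z)>0$ for $0<t<1$ and $z>0$. So if $r<r'<1$ and $F(r,0)<c<F(r',0)$, then ${\cal D}_c(r)=0<{\cal D}_c(r')$. Also, $\omega>0$ on $(0,1)$ because $\PP(M_j\ge2)>0$.

Let $\tilde R>R$, and mark the corresponding quantities by tildes. We have shown that $\tilde D\le D$, strictly on $(0,R)$. Lemma~\ref{le:level} gives $\tilde\Psi\ge\Psi$, so the inverse functions satisfy $\tilde r(v)\le r(v)$. Put
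\[
{\cal A}(v)=A(r(v))=\frac{v-D(r(v))}{\rho},\qquad u(v)=e^{-v-\tau{\tt N}_0r(v)^\alpha}.
\]
Then $\tilde u\ge u$. Since $\tilde D(\tilde r(v))\le\tilde D(r(v))\le D(r(v))$, we also have $\tilde{\cal A}\ge{\cal A}$, strictly for small $v>0$. The function $\tilde{\cal A}$ is nondecreasing, and $u$ decreases strictly to zero. By \eqref{eq:t1},
\[
\tilde\pc^{(1)}=\int\tilde u\dd\tilde{\cal A}\ge\int u\dd\tilde{\cal A}=\int\tilde{\cal A}\dd(-u)>\int{\cal A}\dd(-u)=\pc^{(1)} .
\]
\end{IEEEproof}

Since $\tau$ is arbitrary, the $\sinr$ increases with $R$ in the usual stochastic order, and so does the rate $\log(1+\sinr)$. The theorem also applies to the meta distribution of \cite{meta}. Under Rayleigh fading, the moment of order $\beta>0$ of the conditional success probability is the coverage probability with $h\sim{\rm Gamma}(\beta,1)$ and noise $\beta{\tt N}_0$. All these moments are therefore strictly increasing in $R$.

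The restriction on $\alpha$ cannot be relaxed, even within the model of \cite{saha}.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $\alpha>4$ and ${\tt N}_0=0$, and fix $\tau$, the law of $h$, and $R>0$. There are a radius $R'<R$ and a network consisting of one PPP tier and one MCP tier with Poisson counts for which $\pc^{(1)}$ is larger at radius $R'$ than at radius $R$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}
In this example a very populous cluster creates an outage region around itself. Enlarging the cluster restores Poisson-like coverage inside its disc, but pushes the outage region outwards. The two changes in area cancel to leading order exactly when $\alpha=4$.

\begin{cor}\label{co:worst}
Let $2<\alpha\le4$ and ${\tt N}_0=0$, and let every tier be an MCP or a PPP. Then
\[
\inf_{\rm radii}\pc^{(1)}=\frac{\sum_j\lambda_j\,[\varphi_j(1)-\varphi_j(1-p)]/p}{\sum_j\lambda_j\int_0^\infty\varphi_j(k(s))\,2s\dd s}.
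\]
\end{cor}
\begin{IEEEproof}
A tier with $M_j\le1$ is a PPP for every radius. By Theorem~\ref{th:mono}, the infimum is thus the limit as all radii tend to zero. In this limit $F_j(r,\|\cdot\|)\to k(\|\cdot\|/r)$ in $L^1(\mathbb{R}^2)$, so
\begin{equation}\label{eq:zero}
\Psi_j(r)\to\pi r^2\int_0^\infty\varphi_j(k(s))\,2s\dd s .
\end{equation}
Write $\xi_j=R\zeta$ and let $\zeta'$ be an independent copy of $\zeta$. Then
\[
F_j(r,\|r\e+\xi_j\|)=\E\big[k(\|\e+R(\zeta-\zeta')/r\|)\,\big|\,\zeta\big]\to1-p+p\,\PP(\zeta'\cdot\e>\zeta\cdot\e\,|\,\zeta).
\]
The conditional probability is uniformly distributed on $[0,1]$. By \eqref{eq:basic}, $A_j'(r)\to2\pi r[\varphi_j(1)-\varphi_j(1-p)]/p$. The bounds in \eqref{eq:basic} justify taking the limit in \eqref{eq:t1}.
\end{IEEEproof}

We next consider large Thomas clusters.

\begin{theorem}[Both types]\label{th:thomas}
Let $\alpha>2$ and ${\tt N}_0=0$. Let tier $1$ be a TCP with ${\tt Poisson}(m)$ counts, and let the other tiers be PPPs of total intensity $\lambda_0\ge0$. For {\sc Type}~2, let $q=1$ and let $z_0$ have the law of $\|\xi_1\|$. Put
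\[
\nu=\min(\alpha,4),\qquad\eta=\frac{\lambda_1m}{\lambda_0+\lambda_1m},\qquad\Lambda=\pi\rho(\lambda_0+\lambda_1m)\sigma^2,
\]
\[
\varepsilon(r)=\E\big[S^2\big(1-e^{-(S^2-1)r^2/4}\big)\big],\qquad\delta=\frac{m\,\Gamma(\nu/2)\,\varepsilon(\Lambda^{-1/2})}{4\Lambda}.
\]
Then, as $\sigma\to\infty$,
\[
\rho\pc^{(1)}-1=\Big(-\frac{\nu\eta}2+o(1)\Big)\delta,\qquad\rho\pc^{(2)}-1=\Big(1-\frac{\nu\eta}2+o(1)\Big)\delta .
\]
The order of $\delta$ is $\sigma^{-\alpha}$, $\sigma^{-4}\log\sigma$ or $\sigma^{-4}$ for $\alpha<4$, $\alpha=4$ or $\alpha>4$, respectively.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:thomas}.
\end{IEEEproof}
Thus {\sc Type}~2 coverage approaches $1/\rho$ from above if $\eta<2/\nu$ and from below if $\eta>2/\nu$. In the second case, which includes every single-tier network, it cannot be decreasing in $\sigma$ throughout. The parameters of \cite[Fig.~2]{saha} give $\nu=4$ and $\eta\approx0.97$. So if users and BSs have the same spread, the {\sc Type}~2 trend plotted there does not persist for all $\sigma$.

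\subsection{Variation of BS Intensity}
\begin{cor}
Let $2<\alpha\le4$ and let every tier be an MCP or a PPP, with $\PP(M_j\ge2)>0$ for some $j$. Multiplying all $\lambda_j$ by $l^2>1$, with the radii fixed, strictly increases $\pc^{(1)}$.
\end{cor}
\begin{IEEEproof}
Dilating the denser network by $l$ restores the intensities, multiplies all radii by $l$, and replaces ${\tt N}_0$ by $l^{-\alpha}{\tt N}_0$. Less noise cannot reduce coverage, and Theorem~\ref{th:mono} applies to each radius in turn.
\end{IEEEproof}

\section{Conclusion}
For users independent of the BSs, enlarging Mat\'ern clusters improves coverage in every HetNet of the kind considered here if and only if $\alpha\le4$. The opposite trend observed for clustered users is not a general law. It remains open whether Theorem~\ref{th:mono} holds when the enlarged tier is a TCP. Lemma~\ref{le:key} is the only step that depends essentially on the disc shape, so a Gaussian version of it would give that monotonicity.

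\appendix
\subsection{Geometry of Two Discs}
Let $\xi$ be uniform on the unit disc. For $t,z>0$, let $\theta(t,z)\in[0,\pi]$ be the arccosine of $(t^2+z^2-1)/(2tz)$, with this number truncated to $[-1,1]$. It is half the angle of the arc of $\{\|{\bf x}\|=t\}$ inside $b(z\e,1)$, and it is continuous and symmetric in $(t,z)$. The derivatives of the overlap area $\pi L$ are given by the lengths of this arc and of its chord:
\begin{equation}\label{eq:dL}
\pi\,\partial_1L(t,z)=2t\theta(t,z),\qquad\pi\,\partial_2L(t,z)=-2t\sin\theta(t,z).
\end{equation}

\begin{lemma}\label{le:geo}
Fix $z>0$ and write $\theta(t)=\theta(t,z)$.
\begin{enumerate}
\item[(i)] If $z\le1$, then $\theta$ is nonincreasing. For every $z$, every $t>0$ and every $s\ge1$,
\[
\theta(st)-s\sin\theta(st)\le\theta(t)-\sin\theta(t).
\]
\item[(ii)] Let $z>1$. On $(z-1,z+1)$, which is the set where $\theta>0$, the function $t\sin\theta/\theta$ is increasing, $\sin\theta/(t\theta)$ is decreasing, and $L(t,z)/(t^2\theta)$ is nondecreasing.
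\item[(iii)] Let $z>1$ and $w=z^2-1$. Then
\[
\int_0^\infty2t^{-3}\theta\dd t=\frac{\pi}{w^2},\qquad\int_0^\infty2t^{-2}\sin\theta\dd t=\frac{\pi}{zw}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) For $z\le1$ the argument of the arccosine increases with $t$. If $\theta(st)\le\theta(t)$, the inequality holds because $y-\sin y$ is increasing. Otherwise $z>1$. Then $\theta<\pi/2$, and $t\cos\theta(t)=\min\{t,(t^2+z^2-1)/(2z)\}$ is increasing. Hence
\[
\theta(st)-s\sin\theta(st)\le\theta(st)-\cos\theta(t)\tan\theta(st)\le\theta(t)-\sin\theta(t),
\]
because $y-\cos\theta(t)\tan y$ is nonincreasing on $[\theta(t),\pi/2)$.

(ii) Put $t=\sqrt w\,e^x$. Then $\cos\theta=(\sqrt w/z)\cosh x$, so ${\rm d}\theta/{\rm d}x=-\cot\theta\tanh x$ and
\[
\Big|\frac{\rm d}{{\rm d}x}\log\frac{\sin\theta}{\theta}\Big|=\Big(\frac1\theta-\cot\theta\Big)\cot\theta\,|\tanh x|<1 .
\]
Here $(1/\theta-\cot\theta)\cot\theta\le1$ is equivalent to $\sin\theta\cos\theta\le\theta$. This proves the first two claims. The arccosine is concave and decreasing on $[0,1]$, so $\theta$ is concave in $x$ where it is positive. Hence $g(x)=e^{2x}\theta$ is log-concave, and
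$L/(t^2\theta)=\frac2\pi\int_0^\infty g(x-y)/g(x)\dd y$ is nondecreasing in $x$.

(iii) The substitution $t\mapsto w/t$ preserves $\theta$. It turns the two integrals into $w^{-2}\int2t\theta\dd t$ and $w^{-1}\int2\sin\theta\dd t$. The integral $\int2t\theta\dd t$ is the area $\pi$ of $b(z\e,1)$. The integral $\int2\sin\theta\dd t$ is that of the harmonic function ${\bf x}\cdot\e/\|{\bf x}\|^2$ over this disc, and equals $\pi/z$ by the mean value property.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{le:key}}\label{app:key}
We follow the level curve $F=c$ and study a function $H$ with the sign of $({\cal D}_c(r)/r^2)'$. We show that at every point either $H\ge0$ or $H'\ge0$.

{\em Step 1: The level curve.} Write $\theta_s=\theta(sr,z)$. By \eqref{eq:dL}, $F$ is $C^1$ on $(0,\infty)^2$, with
\[
\pi\,\partial_1F=2r\,\E[S^2\theta_S],\qquad\pi\,\partial_2F=-2r\,\E[S\sin\theta_S].
\]
If $r\ge z+1$, then $F=1$. Otherwise $Sr\in(|z-1|,z+1)$ with positive probability, so $\partial_1F>0>\partial_2F$. Since $F(0+,z)=0$, the equation $F(r,z)=c$ defines a $C^1$ function $r(z)<z+1$, with
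\begin{equation}\label{eq:kappa}
\kappa:=r'(z)=\frac{\E[S\sin\theta_S]}{\E[S^2\theta_S]}\in(0,1].
\end{equation}
We have $r(z)\to\infty$ as $z\to\infty$, because $F(r,\infty)=0$. The function $Z_c$ vanishes on $(0,r(0+)]$, and so does ${\cal D}_c$. Beyond this interval, $Z_c$ is the inverse of $r(\cdot)$. From now on $r=r(z)$. Put
\[
H(z)=\pi r^2W(r,z)-{\cal D}_c(r).
\]
Then $H(0+)=0$, and the derivative of ${\cal D}_c(r)/r^2$ with respect to $r$ is $2H/r^3$. It suffices to prove $H\ge0$.

{\em Step 2: A condition for $H'\ge0$.} By \eqref{eq:dL} and the symmetry of $\theta$,
\begin{equation}\label{eq:dW}
\pi\,\partial_1W=2z\,\E[S^2(S\sin\theta_S-\sin\theta_1)],\qquad\pi\,\partial_2W=2zQ,
\end{equation}
where $Q=\E[S^2(\theta_1-\theta_S)]$. No third moment of $S$ is needed, since $\theta_S=0$ when $Sr\ge z+1$. Therefore
\begin{align*}
H'(z)&=\pi r^2(\partial_2W+\kappa\,\partial_1W)\\
&=2zr^2\Big\{(1-\kappa)Q+\kappa\,\E\big[S^2\big((\theta_1-\sin\theta_1)-(\theta_S-S\sin\theta_S)\big)\big]\Big\}.
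\end{align*}
By Lemma~\ref{le:geo}(i), $Q\ge0$ implies $H'\ge0$, and $Q\ge0$ holds whenever $z\le1$.

{\em Step 3: A lower bound for $H$ when $z>1$.} By \eqref{eq:W} and Fubini's theorem,
\begin{align*}
{\cal D}_c(r)&=\int_0^z\big[U(r,y)-U(r(y),y)\big]2\pi y\dd y\\
&=\int_0^r2\pi t\,W(t,z)\dd t-\int_0^zU(r(y),y)\,2\pi y\dd y .
\end{align*}
Integrating by parts and using \eqref{eq:dW}, we obtain
\begin{equation}\label{eq:H}
H(z)=\E\int_0^{Sr}2zt^2\sin\theta\dd t-\rho\int_0^r2zt^2\sin\theta\dd t+\int_0^zU(r(y),y)\,2\pi y\dd y,
\end{equation}
where $\theta=\theta(t,z)$.

For $y\le1$ the function $\theta(\cdot,y)$ is nonincreasing. Hence $L(st,y)\le s^2L(t,y)$ for $s\ge1$, and $U(t,y)\ge0$.

For $z>1$, the derivative of $U(r(z),z)=\rho L(r(z),z)-c$ is $(2\rho r/\pi)(\kappa\theta_1-\sin\theta_1)$. It vanishes if $\theta_1=0$. If $\theta_1>0$, Lemma~\ref{le:geo}(ii) gives $s\sin\theta_s\le s^2\theta_s\sin\theta_1/\theta_1$ for all $s\ge1$, so $\kappa\le\sin\theta_1/\theta_1$ by \eqref{eq:kappa}. Thus $U(r(y),y)$ is nonincreasing for $y>1$.

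The last integral in \eqref{eq:H} is therefore at least $\pi(z^2-1)U(r,z)$. Expressing $U$ by \eqref{eq:dL}, we get
\begin{equation}\label{eq:low}
H(z)\ge\E Y(Sr)-\rho Y(r),\qquad Y(v):=\int_0^v2t\big(zt\sin\theta-(z^2-1)\theta\big)\dd t .
\end{equation}
On $(z-1,z+1)$ we have $Y'(t)=\pi f(t)\,\partial_1L(t,z)$, where $f(t)=zt\sin\theta/\theta-(z^2-1)$ is increasing by Lemma~\ref{le:geo}(ii). Elsewhere $Y'=0$.

{\em Step 4: If $z>1$ and $Y(r)\le0$, then $H(z)\ge0$.} This is the only place where $\alpha\le4$ is used. Let $k_1(s)=\PP(S>1,\,S\ge s)=\min\{k(s),1-p\}$. The function $v\mapsto1-\E e^{-\tau hv}$ is concave and vanishes at $0$, so $s^\alpha k_1(s)$ is nondecreasing. Hence $s^4k_1(s)$ is nondecreasing as well. Since $\rho>p$, \eqref{eq:low} gives
\[
H(z)\ge\E[Y(Sr){\bf 1}_{\{S>1\}}]=\int_0^\infty\big(t^4k_1(t/r)\big)\,t^{-4}Y'(t)\dd t .
\]
By Lemma~\ref{le:geo}(iii), $\int_0^\infty t^{-4}Y'(t)\dd t=0$. So $Y'$ changes sign at one point $t_0$, from negative to positive. Subtracting the constant $t_0^4k_1(t_0/r)$ from the first factor leaves the integral unchanged and makes the integrand nonnegative.

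{\em Step 5: If $z>1$, $Y(r)>0$ and $Q<0$, then $H(z)>0$.} Here $z-1<r<z+1$, so $\theta_1>0$. The ratio $Y(t)/(\pi L(t,z))$ is a running average of the increasing function $f$. It is therefore positive and nondecreasing on $[r,z+1)$. By Lemma~\ref{le:geo}(ii), the same is true of $Y(t)/(t^2\theta(t,z))$. Consequently
\[
Y(sr)\ge Y(r)\,s^2\theta_s/\theta_1\qquad(s\ge1).
\]
This includes $sr\ge z+1$, where the right side is zero and the left side is $Y(z+1)\ge0$. By \eqref{eq:low}, $H(z)\ge-Y(r)Q/\theta_1>0$.

By Steps 2, 4 and 5, $H'(z)\ge0$ wherever $H(z)<0$. Since $H$ is $C^1$ and $H(0+)=0$, it follows that $H\ge0$ everywhere. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}
For ${\tt N}_0=0$, \eqref{eq:t1} and $\int e^{-\Psi}\dd\Psi=1$ give
\begin{equation}\label{eq:loss}
1-\rho\pc^{(1)}=\int_0^\infty e^{-\Psi}\dd D .
\end{equation}
Let tier $1$ be an MCP with ${\tt Poisson}(m)$ counts, and give the PPP tier intensity $m^{2/\alpha}/(\pi\rho)$. The PPP tier contributes $m^{2/\alpha}r^2$ to $\Psi$ and nothing to $D$. As $\lambda_1\downarrow0$, monotone convergence gives
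\[
\frac{1-\rho\pc^{(1)}}{\lambda_1}\to\Delta(m,R):=\E D_1(m^{-1/\alpha}V),\qquad V\ge0,\quad V^2\sim\exp(1).
\]
It suffices to find $m$ and $R'<R$ with $\Delta(m,R')<\Delta(m,R)$. Put
\[
\chi(v)=1-\E e^{-\tau\bar hV^\alpha v},\qquad J=\pi\int_0^\infty\chi(w^{-\alpha/2})\dd w<\infty .
\]

{\em Small radius.} From $D_1\le\Psi_1$, \eqref{eq:basic}, \eqref{eq:zero} and the bound $k(s)\le\tau\bar hs^{-\alpha}$ for $s>1$, we get
\begin{equation}\label{eq:small}
\limsup_{R'\to0}\Delta(m,R')\le\pi m^{-2/\alpha}+J .
\end{equation}

{\em Radius $R$: the term $\Psi_1$.} Let $m\to\infty$. For $v>0$, the quantity $mF(m^{-1/\alpha}v,z)$ tends to infinity if $z<R$, and to $\tau\bar hv^\alpha\E\|z\e+\xi\|^{-\alpha}$ if $z>R$. For $z>R$, Lemma~\ref{le:geo}(iii) and scaling give $\E\|z\e+\xi\|^{-4}=(z^2-R^2)^{-2}$. Since $\alpha>4$, Jensen's inequality gives
\[
\E\|z\e+\xi\|^{-\alpha}>(z^2-R^2)^{-\alpha/2}.
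\]
By Fatou's lemma and the strict monotonicity of $\chi$,
\begin{equation}\label{eq:big}
\liminf_{m\to\infty}\E\Psi_1(m^{-1/\alpha}V)\ge\pi R^2+\int_R^\infty\chi\big(\E\|z\e+\xi\|^{-\alpha}\big)2\pi z\dd z>\pi R^2+J .
\end{equation}

{\em Radius $R$: the term $A_1$.} Let $X_t=F(t,\|t\e+\xi\|)$. It is the mean over $S$ of the fraction of $b({\bf 0},R)$ covered by $b(\xi+t\e,St)$. For $S\ge2$ the latter disc contains $b(\xi,t)$. It therefore contains the image of $b({\bf 0},R)$ under the homothety with center $\xi$ and ratio $\min\{1,t/(2R)\}$. Hence $X_t\ge k(2)\min\{1,t^2/(4R^2)\}$. Also, $X_t/t^2\to\rho/R^2$ almost surely as $t\to0$. Splitting the integral of $A_1'$ in \eqref{eq:basic} at $t=2R$, and using dominated convergence, we get
\[
\E A_1(m^{-1/\alpha}V)\le\int_0^{2R\sqrt m}2\pi v\,\E e^{-mX_{v/\sqrt m}}\dd v+\pi m^{1-2/\alpha}e^{-mk(2)}\to\frac{\pi R^2}{\rho}.
\]

Together with \eqref{eq:big}, this gives $\liminf_{m\to\infty}\Delta(m,R)>J$. Fix $m$ with $\Delta(m,R)>J+\pi m^{-2/\alpha}$. Then choose $R'$ by \eqref{eq:small}, and finally take $\lambda_1$ small. \hfill\IEEEQED

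\subsection{Proof of Theorem~\ref{th:thomas}}\label{app:thomas}
Rescale the plane so that $\xi_1$ is standard normal. This multiplies all intensities by $\sigma^2$. The function $Be^{-\Psi}$ decreases from $1$ to $0$. Subtracting $1=-\int{\rm d}(Be^{-\Psi})$ from $\rho$ times the sum of \eqref{eq:t2} over $i$, we obtain
\begin{equation}\label{eq:gain}
\rho\pc^{(2)}-1=\int_0^\infty e^{-\Psi}(G-BD')\dd r,\qquad G(r)=\E\big[me^{-mF(r,z_0)}\partial_1U(r,z_0)\big].
\end{equation}
Here $D'=\lambda_1\sigma^2D_1'$. Since $W(r,\infty)=0$,
\[
D_1'(r)=\int_0^\infty m(1-e^{-mF})\,\partial_1U\,2\pi z\dd z .
\]

We use three estimates. First, $\E L(r,z_0)=1-e^{-r^2/4}$, so
\[
\E\,\partial_1U(r,z_0)=\tfrac r2\,e^{-r^2/4}\varepsilon(r).
\]
Second, $\|r\e+\xi_1\|^2/2$ is a gamma variable with random shape $1+{\tt Poisson}(r^2/2)$. Coupling the Poisson variables shows that, for $s\ge1$, the densities $\partial_1L(\cdot,r)$ and $\partial_1L(\cdot,sr)$ are at $L^1$ distance at most $2(1-e^{-(s^2-1)r^2/2})$. By \eqref{eq:W},
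\[
\int_0^\infty|\partial_1U(r,z)|\,2\pi z\dd z\le8\pi r\,\varepsilon(r).
\]
Third, $F(r,\cdot)/(\pi\rho r^2)$ is the convolution of the standard normal density with an approximate identity. It is at most $1/(2\pi)$, and it converges uniformly to $e^{-z^2/2}/(2\pi)$ as $r\to0$.

These estimates give, as $r\to0$,
\[
G(r)\sim\tfrac12mr\,\varepsilon(r),\qquad D_1'(r)\sim\tfrac12m^2\pi\rho r^3\varepsilon(r),\qquad B(r)\to1 .
\]
They also give $|G(r)|\le Cr\varepsilon(r)$ and $|D_1'(r)|\le Cr^3\varepsilon(r)$ for all $r$, with $C$ independent of $\sigma$.

By the tail of the density of $S$, as $r\to0$ the function $\varepsilon(r)$ is asymptotic to a positive multiple of $r^{\alpha-2}$, $r^2\log(1/r)$ or $r^2$, for $\alpha<4$, $\alpha=4$ or $\alpha>4$. Hence $\varepsilon(tr)/\varepsilon(r)\to t^{\nu-2}$. This ratio is at most $\max(1,t^2)$, since $\varepsilon$ is increasing and concave in $r^2$. Finally, $\Psi(t/\sqrt\Lambda)\to t^2$ as $\sigma\to\infty$, and $\Psi(t/\sqrt\Lambda)\ge t^2(1-e^{-m})/m$ by \eqref{eq:basic}.

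Substitute $r=t/\sqrt\Lambda$ and note that $\lambda_1\sigma^2m\pi\rho=\eta\Lambda$. Dominated convergence gives
\begin{align*}
\int_0^\infty e^{-\Psi}G\dd r&\sim\frac{m\,\varepsilon(\Lambda^{-1/2})}{2\Lambda}\int_0^\infty t^{\nu-1}e^{-t^2}\dd t=\delta,\\
\int_0^\infty e^{-\Psi}D'\dd r&\sim\frac{m\,\varepsilon(\Lambda^{-1/2})}{2\Lambda}\,\eta\int_0^\infty t^{\nu+1}e^{-t^2}\dd t=\frac{\nu\eta}2\,\delta .
\end{align*}
The second relation also holds with $BD'$ in place of $D'$. The theorem now follows from \eqref{eq:loss} and \eqref{eq:gain}. \hfill\IEEEQED

\end{document}
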